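\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\title[Power Towers by Diagonalization]{Power Towers by Diagonalization:\\
A Short Proof of Grabowski's Galois Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
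Grabowski showed that, on a function field or a normal variety of characteristic $p$, power towers, Jacobson sequences and (saturated) subalgebras of differential operators determine one another. His proof rests on two classical theorems: the Jacobson--Bourbaki correspondence for rings of operators, and the Jacobson correspondence for $p$-Lie algebras.

We give a self-contained proof in which one short lemma does the work of both. Diagonalizing commuting operators that satisfy $E^p=E$ turns an operator into a function on $\Fp^r$. The case of rings holds because every such function is a polynomial. The case of $p$-Lie algebras holds because the function of a derivation is linear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p>0$, an automorphism of a field that fixes $x^p$ also fixes $x$. So a Galois theory of purely inseparable subfields has to use operators other than automorphisms. Derivations are the first candidates, but they cannot distinguish a subfield $W\subset K$ from the composite $W\cdot K^p$. Differential operators of higher order see the finer approximations $W\cdot K^{p^n}$. The following notion of Grabowski abstracts this sequence of approximations.

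\begin{defin}[Power Tower]\label{def:tower}
Subfields $W_0,W_1,W_2,\ldots$ of a field $K$ of characteristic $p$ form a \textbf{power tower} $W_\bullet$ on $K$ if $W_i\cdot K^{p^j}=W_j$ whenever $i\ge j$.
\end{defin}

The main theorem of \cite{Gra25} describes power towers in two further ways, by derivations and by differential operators. Our goal is to prove it, for fields and for normal varieties, from a single diagonalization. The proof uses only linear algebra and textbook facts about fields and schemes. The works listed next are cited for credit and comparison.

\subsection{A Brief Overview of Earlier Proofs}

\begin{enumerate}
\item The Jacobson--Bourbaki correspondence \cite{Jac47,Car47} matches subfields with rings of operators. Its shortest proof known to us is Hochschild's computation with a dual basis \cite{Hoc49}. Bavula \cite{Bav25} treats finite purely inseparable extensions through the double centralizer theorem, and del Buey de Andr\'es and Sulca \cite{BS24} extend the correspondence to rings.

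\item The Jacobson correspondence \cite{Jac44} matches subfields containing $K^p$ with $p$-Lie algebras. In \cite{Jac80} it is deduced from the previous item by forming an enveloping ring and counting degrees. There are also direct proofs with commuting derivations; see \cite{Ger64} and \cite[V, \S13, no.~3, Theorem 3]{Bou}.

\item Ekedahl \cite{Eke87} carried the Jacobson correspondence over to varieties; see also \cite{PW22}.

\item Grabowski \cite{Gra23}, \cite[Theorems 4.15 and 5.23]{Gra25} proved the correspondence for power towers. He applies (1) and (2) at every level of a tower, identifies differential operators with endomorphisms by means of principal parts, and passes to varieties as in (3).
\end{enumerate}

Even with the shortest of these proofs inserted, the theorem needs two separate arguments, one for rings and one for derivations. \textbf{Here it needs only one.} The eigenspace argument for derivations does not really require the operators to be derivations. Once it is freed from that assumption, the case of rings costs one line of interpolation. No enveloping rings, centralizer theorems, comparisons of degrees or principal parts remain.

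Several ideas are borrowed. The dual basis is Hochschild's. Diagonalizing derivations of the form $x_i\,\partial/\partial x_i$ is classical, and we recall it from Bourbaki's proof of (2). Winter \cite{Win74} uses tori of diagonalizable operators systematically in field theory. The passage from one level to a whole tower, and then to varieties, follows Grabowski's plan, and we reprove every step of it. Our contribution is the common proof in Lemma~\ref{lem:diag}, in particular its Step 2, which we have not seen elsewhere.

\subsection{The Basic Example}

\begin{example}
Take $K=\Fp(x)$, $W=\Fp(x^p)$ and $E=x\frac{d}{dx}$. The eigenspaces of $E$ are the $W$-lines $Wx^\lambda$, $\lambda\in\Fp$. A $W$-linear operator $D$ acts on $Wx^\lambda$ as multiplication by
\[
\sigma(\lambda)=D(x^\lambda)/x^\lambda\in K.
\]
If we write the function $\sigma$ as a polynomial, then $D=\sigma(E)$. For instance, $\frac{d^2}{dx^2}=x^{-2}E(E-1)$. If $D$ is a derivation, then $\sigma(\lambda)=\lambda D(x)/x$ is linear, so $D$ is a multiple of $E$.
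\end{example}

We will find such operators $E$ inside every finite-dimensional ring of operators containing $K$ and inside every finite-dimensional $p$-Lie algebra, before knowing anything about $W$.

\subsection{The Correspondence}

\begin{thm}[Theorems \ref{thm:fields} and \ref{thm:varieties}]
On a field $K$ of characteristic $p$ with $[K:K^p]<\infty$, there are explicit natural bijections between power towers, Jacobson sequences, and subalgebras of differential operators. The same holds on a normal variety over a perfect field of characteristic $p$, with saturated subalgebras.
\end{thm}

This includes the fields of \cite[Theorem 4.15]{Gra25}, which are finitely generated over the perfect field $k=\bigcap_n K^{p^n}$. That the weaker hypothesis suffices is noted in \cite[Remark 4.16]{Gra25}. We also prove the unpacking formula, which reads the Jacobson sequence off the subalgebra.

\subsubsection*{Conventions}
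Fields and rings of functions have characteristic $p$, and $q$ denotes a power of $p$. Let $B\subset A$ be commutative rings.
\begin{itemize}
\item An \emph{operator} on $A$ is an additive map $A\to A$. We identify $a\in A$ with multiplication by $a$. Operators form a left $A$-module.
\item $\Der(A)$ is the module of derivations. $\Diff(A)$ is the ring of differential operators, i.e., of those $D$ for which, for some $m$, all $m$-fold iterated commutators of $D$ with elements of $A$ vanish.
\item $\End_B(A)$, $\Der_B(A)$ and $\Diff_B(A)$ consist of the operators, derivations and differential operators that commute with $B$.
\item For a set $V$ of operators, $\const(V)$ is the subring of those $a\in A$ that commute with $V$. It is a field if $A$ is. A derivation satisfies $[D,a]=D(a)$, so for a set of derivations $\const(V)$ is the common kernel $\Ann(V)$.
\item $A$ is \emph{$F$-finite} if it is a finite module over $A^p$, and hence over every $A^q$.
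\end{itemize}
The constants of an operator on a field $K$ form a field. So, for subfields $L,M\subset K$,
\begin{equation}\label{eq:comp}
\End_L(K)\cap\End_M(K)=\End_{L\cdot M}(K),\qquad
\Der_L(K)\cap\Der_M(K)=\Der_{L\cdot M}(K).
\end{equation}

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} proves the two tools. Section~\ref{sec:fields} deduces the correspondence on fields. Section~\ref{sec:var} transfers it to varieties.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tool: Diagonalization Lemma}

\begin{defin}
By a \textbf{$p$-Lie algebra} on a field $K$ we mean a $K$-subspace of $\Der(K)$ stable under commutators and $p$-th powers.
\end{defin}

\begin{lemma}[Diagonalization Lemma]\label{lem:diag}
Let $V$ be a finite-dimensional $K$-space of operators on a field $K$, and put $W=\const(V)$.
\begin{enumerate}
\item[(a)] If $V$ contains $1$ and is closed under composition, then $V=\End_W(K)$.
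\item[(b)] If $V$ is a $p$-Lie algebra, then $V=\Der_W(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions $\subset$ hold by the definition of $W$. In both cases $V$ is stable under commutators and $p$-th powers, and
\begin{equation}\label{eq:right}
D\circ a\in V+K\qquad\text{for all } D\in V,\ a\in K.
\end{equation}
In case (b) this is the Leibniz rule $D\circ a=aD+D(a)$. Steps 1 and 2 use only these properties.

\textbf{Step 1: $V$ has a diagonalizable basis.}
The linear forms $D\mapsto D(x)/x$, for $x\in K^\times$, have no common zero on $V$ except $0$, so they span its dual. Choose $x_1,\ldots,x_r$ whose forms are a basis, and let $E_1,\ldots,E_r$ be the dual basis of $V$:
\[
E_i(x_j)=\delta_{ij}x_j.
\]
The operators $[E_i,E_j]$ and $E_i^p-E_i$ belong to $V$ and kill $x_1,\ldots,x_r$, so they are zero. Thus the $E_i$ are commuting $\Fp$-linear maps annihilated by $T^p-T=\prod_{c\in\Fp}(T-c)$. Therefore
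\[
K=\bigoplus_{\lambda\in\Fp^r}K_\lambda,\qquad
K_\lambda=\{y\in K: E_i(y)=\lambda_iy\text{ for all }i\}.
\]

\textbf{Step 2: if $y,z\in K_\lambda$ are nonzero, then $y/z\in W$.}
The equality $D(y)/y=D(z)/z$ is $K$-linear in $D$ and holds for $D=1,E_1,\ldots,E_r$. So it holds on $V+K$. By \eqref{eq:right} we may apply it to $D\circ(a/z)$, for any $D\in V$ and $a\in K$. This gives
\[
D\Big(\frac yz\,a\Big)=\frac yz\,D(a),
\]
which says that $y/z$ commutes with $V$.

\textbf{Step 3: interpolation.}
Let $D\in\End_W(K)$. By Step 2 there is a function $\sigma\colon\Fp^r\to K$ with $D(y)=\sigma(\lambda)y$ for all $y\in K_\lambda$. If $\sigma$ is given by a polynomial $\sum_e c_e\lambda_1^{e_1}\cdots\lambda_r^{e_r}$ with $c_e\in K$, then
\[
D=\sum_e c_eE_1^{e_1}\cdots E_r^{e_r},
\]
because the two sides agree on every $K_\lambda$.

(a) Every function on $\Fp^r$ is a polynomial: $\sigma(\lambda)=\sum_\mu\sigma(\mu)\prod_i\big(1-(\lambda_i-\mu_i)^{p-1}\big)$. Hence $D\in V$.

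(b) Now $D$ and the $E_i$ are derivations. Put $y=x_1^{\lambda_1}\cdots x_r^{\lambda_r}$, with exponents in $\{0,\ldots,p-1\}$. The Leibniz rule gives $y\in K_\lambda$ and $\sigma(\lambda)=D(y)/y=\sum_i\lambda_iD(x_i)/x_i$. Hence $D=\sum_i\frac{D(x_i)}{x_i}E_i\in V$.
\end{proof}

\begin{cor}[One Level]\label{cor:level}
For an $F$-finite field $K$, the following maps are bijections with inverse $\const$:
\begin{enumerate}
\item[(a)] $W\mapsto\End_W(K)$, from fields $K^q\subset W\subset K$ to rings $K\subset V\subset\End_{K^q}(K)$;
\item[(b)] $W\mapsto\Der_W(K)$, from fields $K^p\subset W\subset K$ to $p$-Lie algebras $V$ on $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $q=p$ in case (b). Every $V$ in question lies in $\End_{K^q}(K)$. So it is finite-dimensional, its constants contain $K^q$, and Lemma~\ref{lem:diag} recovers it from them.

It remains to find, for $x\in K\setminus W$, a $W$-linear operator of the required kind that does not commute with $x$. In (a), take any $W$-linear $D$ with $D(1)=0$ and $D(x)=1$. In (b), adjoin elements $x=t_1,t_2,\ldots,t_m$ to $W$, each outside the field obtained so far, until $K$ is reached. Then $K=W[T_1,\ldots,T_m]/(T_i^p-t_i^p)_i$, and $\partial/\partial T_1$ descends to $K$ and sends $x$ to $1$.
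\end{proof}

\subsection{Tool: The $p$-Filtration}

The next fact and its proof are well known; compare \cite{Haa87,Yek92}.

\begin{lemma}\label{lem:diff}
For an $F$-finite ring $A$, we have $\Diff(A)=\bigcup_q\End_{A^q}(A)$. Consequently, $\Diff_B(A)=\End_B(A)$ if $B$ contains some $A^q$, and $\Diff_k(A)=\Diff(A)$ for every perfect field $k\subset A$.
\end{lemma}

\begin{proof}
Write $\delta_a(D)=[D,a]$. Left and right multiplications by elements of $A$ all commute, so the $\delta_a$ commute and $\delta_a^q=\delta_{a^q}$. If all $q$-fold commutators of $D$ vanish, then $\delta_{a^q}(D)=0$ for all $a$, so $D$ is $A^q$-linear.

Conversely, let $a_1,\ldots,a_m$ span $A$ over $A^q$. On $\End_{A^q}(A)$, each $\delta_a$ is an $A^q$-linear combination of the $\delta_{a_i}$, and $\delta_{a_i}^q=0$. So any product of $mq$ maps $\delta_a$ vanishes there.
\end{proof}

\section{Power Towers on Fields}\label{sec:fields}

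Throughout this section $K$ is an $F$-finite field.

\subsection{Basic Theory}

\begin{defin}
A \textbf{chain} on $K$ is a sequence of subfields with $W_0=K$ and $W_n^p\subset W_{n+1}\subset W_n$ for all $n\ge0$.
\end{defin}

In a chain $K^{p^{n+1}}\subset W_n^p\subset W_n\subset K$, so every $W_n$ is $F$-finite. The next lemma restates the tower condition in terms of three consecutive fields; compare \cite[Lemma 4.11]{Gra25}.

\begin{lemma}\label{lem:chain}
The power towers on $K$ are exactly the chains with $W_n=W_{n+1}\cdot W_{n-1}^p$ for all $n\ge1$.
\end{lemma}

\begin{proof}
A power tower is a chain, since it decreases from $W_0=K$ and $W_n^p=W_{n+1}^p\cdot K^{p^{n+1}}\subset W_{n+1}$. By iteration, a chain is a power tower if and only if $W_n=W_{n+1}\cdot K^{p^n}$ for all $n$. This equality is trivial for $n=0$. If it holds for $n-1$, then
\[
W_{n+1}\cdot W_{n-1}^p=W_{n+1}\cdot W_n^p\cdot K^{p^n}=W_{n+1}\cdot K^{p^n},
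\]
so the two conditions on $W_n$ coincide. We conclude by induction.
\end{proof}

\subsection{Galois-Type Correspondence on Fields}

\begin{defin}[Jacobson Sequence]
Consider sequences $\F_1,\F_2,\ldots$ in which $\F_{n+1}$ is a $p$-Lie algebra on $W_n$, where $W_0=K$ and $W_n=\Ann(\F_n)$ for $n\ge1$. Such a sequence is a \textbf{Jacobson sequence} on $K$ if
\[
\F_{n+1}\cap\Der_{W_{n-1}^p}(W_n)=0\qquad\text{for all } n\ge1.
\]
\end{defin}

\begin{defin}[Subalgebra]
A \textbf{subalgebra} of differential operators on $K$ is a ring $K\subset\D\subset\Diff(K)$. Its \emph{$p$-filtration} is $\D_n=\D\cap\Diff_{K^{p^n}}(K)$.
\end{defin}

By Lemma~\ref{lem:diff}, it makes no difference whether we use $\Diff(K)$ or $\Diff_k(K)$ with $k=\bigcap_nK^{p^n}$.

\begin{thm}[Grabowski's Correspondence on Fields]\label{thm:fields}
The following sets are in natural bijection:
\begin{enumerate}
\item power towers $W_\bullet$ on $K$;
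\item Jacobson sequences $\F_\bullet$ on $K$;
\item subalgebras $\D$ of differential operators on $K$.
\end{enumerate}
Explicitly, two pairs of mutually inverse maps are given, for $n\ge0$, by
\begin{align*}
\F_{n+1}&=\Der_{W_{n+1}}(W_n), & W_{n+1}&=\Ann(\F_{n+1}),\quad W_0=K,\\
\D&=\textstyle\bigcup_{i\ge0}\Diff_{W_i}(K), & W_n&=\const(\D_n).
\end{align*}
\end{thm}

\begin{proof}
$(1\Longleftrightarrow2)$ Apply Corollary~\ref{cor:level}(b) to $W_0,W_1,\ldots$ in turn. It shows that the first pair of formulas matches chains with sequences in which each $\F_{n+1}$ is a $p$-Lie algebra on $W_n$. By \eqref{eq:comp},
\[
\F_{n+1}\cap\Der_{W_{n-1}^p}(W_n)=\Der_{W_{n+1}\cdot W_{n-1}^p}(W_n).
\]
The field $W_{n+1}\cdot W_{n-1}^p$ lies between $W_n^p$ and $W_n$. By the same corollary, the right side is zero exactly when this field is $W_n$. By Lemma~\ref{lem:chain}, Jacobson sequences therefore correspond to power towers.

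$(1\Longleftrightarrow3)$ By Lemma~\ref{lem:diff}, we may write $\End$ for $\Diff$ over any subfield containing some $K^q$. For a power tower $W_\bullet$, the increasing union $\D=\bigcup_i\End_{W_i}(K)$ is a subalgebra, and \eqref{eq:comp} gives
\[
\D_n=\bigcup_{i\ge n}\End_{W_i\cdot K^{p^n}}(K)=\End_{W_n}(K).
\]
So $\const(\D_n)=W_n$ by Corollary~\ref{cor:level}(a).

Conversely, for a subalgebra $\D$ put $W_n=\const(\D_n)$. Corollary~\ref{cor:level}(a) gives $\D_n=\End_{W_n}(K)$. For $i\ge j$, taking constants in
\[
\D_j=\D_i\cap\End_{K^{p^j}}(K)=\End_{W_i\cdot K^{p^j}}(K)
\]
gives $W_j=W_i\cdot K^{p^j}$. So $W_\bullet$ is a power tower. Its subalgebra is $\bigcup_n\D_n$, which equals $\D$ by Lemma~\ref{lem:diff}.
\end{proof}

\begin{remark}
The formulas show that $\D=\D_n$ if and only if the tower is constant from $W_n$ on, if and only if $\F_i=0$ for $i>n$. In particular, finite-dimensional subalgebras correspond to subfields of finite exponent.
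\end{remark}

The following is \cite[Theorem 4.17]{Gra25}, where restriction to $W_n$ is written $d(K/W_n)$.

\begin{cor}[Unpacking]\label{cor:unpack}
Suppose that $W_\bullet$, $\F_\bullet$ and $\D$ correspond. A derivation $\partial$ of $W_n$ belongs to $\F_{n+1}$ if and only if it is the restriction of an element of $\D$.
\end{cor}

\begin{proof}
If $\partial\in\F_{n+1}$, choose a $W_n$-linear retraction $\pi\colon K\to W_n$. Then $\partial\circ\pi\in\End_{W_{n+1}}(K)\subset\D$ restricts to $\partial$. Conversely, a restriction of an element of $\D$ is $W_i$-linear for some $i>n$. If it is a derivation of $W_n$, it is also linear over $W_n^p\supset K^{p^{n+1}}$, and hence over $W_i\cdot K^{p^{n+1}}=W_{n+1}$.
\end{proof}

\section{Power Towers on Varieties}\label{sec:var}

Fix a normal variety $X$ over a perfect field $k$, with generic point $\eta$ and function field $K$. A variety is an integral separated scheme of finite type. The field $K$ and the rings of the affine opens of $X$ are $F$-finite. We identify the Frobenius twist $X^{(n)}$ with the ringed space $(|X|,\cO_X^{p^n})$.

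The theorem on $X$ is the theorem on $K$ with denominators cleared. Since $a/b=ab^{q-1}/b^q$, denominators can always be taken to be $q$-th powers.

\subsection{Normalization and Saturation}

\begin{defin}
A \textbf{purely inseparable morphism} from $X$ is a finite dominant $k$-morphism $f\colon X\to Y$ to a normal variety such that $(f_*\cO_X)^q\subset\cO_Y$ for some $q$. We consider these up to isomorphism under $X$. A \textbf{power tower} on $X$ is a sequence of such morphisms $X\to Y_n$ whose fields $K(Y_n)$ form a power tower on $K$.
\end{defin}

\begin{lemma}[Normalization]\label{lem:norm}
The rule $W\mapsto X_W\coloneqq(|X|,\cO_X\cap W)$ is a bijection from subfields of $K$ containing some $K^q$ to purely inseparable morphisms from $X$. Its inverse is $Y\mapsto K(Y)$.
\end{lemma}

\begin{proof}
Let $W\supset K^q$ with $q=p^n$, let $\Spec A\subset X$ be a nonempty affine open, and put $B=A\cap W$. We have $A^q\subset B\subset A$, so $B$ is finite over $A^q$, and the three rings have homeomorphic spectra. A fraction $a/s$ with $a\in A$ and $0\ne s\in A^q$ lies in $W$ exactly when $a\in B$. Hence $B$ has fraction field $W$, and its formation commutes with inverting elements of $A^q$. It is normal because $A$ is. Thus $X_W=\Spec_{X^{(n)}}(\cO_X\cap W)$ is a normal variety with function field $W$, and $X\to X_W$ is purely inseparable.

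Conversely, let $X\to Y$ be purely inseparable, given on affine opens by $B'\subset A$. The ring $A\cap K(Y)$ is integral over the normal ring $B'$, so it equals $B'$. Hence $Y=X_{K(Y)}$.
\end{proof}

Write $T_X$ and $\Diff_k(X)$ for the quasicoherent sheaves of derivations and of differential operators on $X/k$. For a purely inseparable $X\to Y$, write $T_{X/Y}$ and $\Diff_Y(X)$ for their subsheaves of $\cO_Y$-linear sections. The sheaves $\const$ and $\Ann$ are computed on affine opens.

\begin{defin}
A quasicoherent subsheaf is \emph{saturated} if the quotient by it is torsion-free. A \textbf{$p$-Lie algebra} on $X$ is a saturated subsheaf of $T_X$ stable under commutators and $p$-th powers. A \textbf{saturated subalgebra} is a saturated sheaf of rings $\cO_X\subset\D\subset\Diff_k(X)$. We put $\D_n=\D\cap\Diff_{X^{(n)}}(X)$.
\end{defin}

\begin{lemma}[Saturation]\label{lem:sat}
Let $M$ be $T_X$ or $\Diff_k(X)$.
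\begin{enumerate}
\item[(a)] $M$ embeds in the constant sheaf $M_\eta$, which is $\Der(K)$ or $\Diff(K)$ respectively.
\item[(b)] The maps $N\mapsto N_\eta$ and $V\mapsto M\cap V$ are inverse bijections between $p$-Lie algebras on $X$ and on $K$, respectively between saturated subalgebras on $X$ and subalgebras on $K$.
\item[(c)] We have $\const(M\cap V)=\cO_X\cap\const(V)$. The $\cO_{X_W}$-linear sections of $M$ form the sheaf $M\cap\End_W(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:diff}, a section $D$ of $M$ over $\Spec A$ is $A^q$-linear for some $q$. It extends to $K$ by $D(a/s)=D(a)/s$ for $0\ne s\in A^q$. This extension respects composition and takes derivations to derivations. Conversely, a $K^q$-linear operator $D$ on $K$ maps $A$ onto a finite $A^q$-module, so $sD(A)\subset A$ for some $s\ne0$ in $A$.

(b) For a subspace $V\subset M_\eta$, the sheaf $M\cap V$ is the kernel of the map from $M$ to the constant sheaf $M_\eta/V$. So it is quasicoherent and saturated, with generic stalk $V$. If $N$ is saturated, then $M/N$ embeds in $M_\eta/N_\eta$, so $N=M\cap N_\eta$. Containing $1$, and stability under composition, commutators or $p$-th powers, pass from $N$ to its stalk and from $V$ to $M\cap V$.

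(c) Over a nonempty affine open, the sections of $M\cap V$ span $V$ over $K$, and the sections of $\cO_{X_W}$ generate the field $W$. Both claims follow.
\end{proof}

\subsection{Galois-Type Correspondence on Varieties}

\begin{defin}
Put $Y_0=X$. A \textbf{Jacobson sequence} on $X$ consists of $p$-Lie algebras $\F_{n+1}$ on $Y_n$, for $n\ge0$, where $Y_{n+1}=\Spec_{Y_n^{(1)}}\Ann(\F_{n+1})$, such that their generic stalks form a Jacobson sequence on $K$.
\end{defin}

By Lemmas~\ref{lem:norm} and~\ref{lem:sat}(c), each $Y_{n+1}$ here is the normal variety $X_W$ with $W=\Ann(\F_{n+1,\eta})$. So the recursion makes sense.

\begin{thm}[Grabowski's Correspondence on Varieties]\label{thm:varieties}
The following sets are in natural bijection:
\begin{enumerate}
\item power towers $Y_\bullet$ on $X$;
\item Jacobson sequences $\F_\bullet$ on $X$;
\item saturated subalgebras $\D\subset\Diff_k(X)$.
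\end{enumerate}
Explicitly, two pairs of mutually inverse maps are given, for $n\ge0$, by
\begin{align*}
\F_{n+1}&=T_{Y_n/Y_{n+1}}, & Y_{n+1}&=\Spec_{Y_n^{(1)}}\Ann(\F_{n+1}),\quad Y_0=X,\\
\D&=\textstyle\bigcup_{i\ge0}\Diff_{Y_i}(X), & Y_n&=\Spec_{X^{(n)}}\const(\D_n).
\end{align*}
\end{thm}

\begin{proof}
Passing to the generic point identifies each of the three sets with its counterpart on $K$. For (1) this is Lemma~\ref{lem:norm}, with $Y_n=X_{W_n}$. For (3) it is Lemma~\ref{lem:sat}(b). For (2) it is the same statement applied to $Y_0,Y_1,\ldots$ in turn. Theorem~\ref{thm:fields} now supplies the bijections. Since $X^{(n)}=X_{K^{p^n}}$, Lemma~\ref{lem:sat}(c) shows that the $p$-filtrations correspond, and that
\begin{align*}
T_{Y_n/Y_{n+1}}&=T_{Y_n}\cap\Der_{W_{n+1}}(W_n), & \Ann(\F_{n+1})&=\cO_{Y_n}\cap W_{n+1}=\cO_{Y_{n+1}},\\
\Diff_{Y_n}(X)&=\Diff_k(X)\cap\End_{W_n}(K), & \const(\D_n)&=\cO_X\cap W_n=\cO_{Y_n}.
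\end{align*}
So the four formulas of Theorem~\ref{thm:fields} become the four formulas above.
\end{proof}

\begin{remark}[Unpacking on Varieties]
If $X\to Y_n$ is flat, then Corollary~\ref{cor:unpack} holds on every affine open, with the same proof. Indeed, a finite faithfully flat extension of Noetherian rings $B\subset A$ has a $B$-linear retraction $\pi$. This covers the regular power towers for which unpacking is stated in \cite[Section 5.3]{Gra25}.
\end{remark}

\end{document}
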